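# A short proof of uniform global existence for the damped Euler system with nonlocal pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danchin and Mucha proved that the damped Euler system with the nonlocal force $\nabla K_\varepsilon*\rho$ is globally well posed near equilibrium, with estimates independent of $\varepsilon$. We give a short, self-contained proof of their theorem. It uses two elementary Fourier estimates and one energy functional, the same at all frequencies. It covers all dimensions and a larger class of kernels, including the Dirac mass.

## 1. The theorem and what is new

Consider, on $\mathbb R_+\times\mathbb R^d$ and with $\rho=1+a$, the system
$$
\partial_ta+\operatorname{div}(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+u+\nabla Ka=0. \tag{1}
$$
Here $K=L^2$, and $L$ is a Fourier multiplier. We assume that its symbol $\ell$ is even and locally Lipschitz on $\mathbb R^d\setminus\{0\}$, and that
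$$
0<\ell\le1,\qquad |\xi|\,|\nabla\ell(\xi)|\le A\,\ell(\xi). \tag{H}
$$

Let $f_j=\mathcal F^{-1}(\varphi(2^{-j}\cdot)\hat f)$, $j\in\mathbb Z$, be the usual homogeneous Littlewood–Paley blocks, with spectrum in $\mathcal C_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$. We write $\|\cdot\|$ for the $L^2$ norm and set
$$
s=\frac d2,\qquad B=\dot B^{s}_{2,1},\qquad \|f\|_\sigma=\sum_j2^{j\sigma}\|f_j\|,\qquad \mu_j=2^j\ell(2^j,0,\dots,0).
$$
Given a threshold $\mu_*>0$, the superscripts "lo" and "hi" restrict the sum defining $\|f\|_\sigma$ to $\mu_j<\mu_*$ and to $\mu_j\ge\mu_*$, respectively.

**Theorem.** *Let $d\ge1$ and assume* (H). *There are constants $\alpha_0=\alpha_0(d,A)>0$ and $C=C(d,A,\mu_*)$ with the following property. If $a_0,u_0\in B$ and*
$$
I_0:=\|(a_0,\nabla a_0,\nabla^2La_0)\|_s+\|(u_0,\nabla u_0)\|_{s+1}\le\alpha_0,
$$
*then* (1) *has a global classical solution with these data, with $\rho\ge\frac12$ and*
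$$
a,\ \nabla a,\ \nabla^2La,\ u,\ \nabla u,\ \nabla^2u\ \in\ C_b(\mathbb R_+;B). \tag{2}
$$
*It is unique in this class, also on each finite time interval. It satisfies*
$$
\begin{aligned}
&\sup_{t\ge0}\Big(\|(a,\nabla a,\nabla^2La)\|_s+\|(u,\nabla u)\|_{s+1}\Big)\\
&\qquad+\int_0^\infty\Big(\|(u,\nabla u)\|_{s+1}+\|(Ka,\nabla Ka)\|^{\rm lo}_{s+2}+\|\nabla La\|^{\rm hi}_{s+1}\Big)dt\le CI_0
\end{aligned} \tag{3}
$$
*and, with $w=u+\nabla Ka$,*
$$
\sup_{t\ge0}\|(u,w)\|_s+\int_0^\infty\|w\|_s\,dt+\Big(\int_0^\infty\|u\|_s^2\,dt\Big)^{1/2}\le C\big(I_0+\|u_0\|_s\big). \tag{4}
$$

This contains the main theorem of Danchin and Mucha [DM, Theorem 3.1]. They take $d\ge2$ and $\ell=\widehat{L_\varepsilon}$, with values in $[0,1]$. This symbol is even because it and $L_\varepsilon$ are both real. It is positive by continuity, the normalization $\ell(0)=1$ and their doubling condition. The last condition in [DM, (3.1)], a bound on the size of the products $\xi_k\partial_n\ell$, gives (H) with $A$ independent of $\varepsilon$. Their solution space $E^{d/2+1}_{K_\varepsilon}$ is described by (2) and the finiteness of the integral in (3). They multiply the velocity equation by $\rho$, which changes nothing because a Lipschitz flow keeps $\rho$ positive.

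### Previous results

For $K=\mathrm{Id}$, global existence in critical homogeneous Besov spaces is due to Crin-Barat and Danchin [CD]. Riesz kernels were treated by Choi and Jung [CJ] in Sobolev spaces, and by Chi, Shou and Xu [CSX] in critical Besov spaces. These results do not cover the families $K_\varepsilon$, for which the only proof I know is the original one.

That proof combines a Lyapunov functional with a separate diagonalization, in the unknowns $(a,w)$, where $\mu_j$ is small [DM, §4]. It applies $L$, $\nabla L$ and $\nabla K$ to the mass equation and commutes them with the coefficients. This requires a series of kernel-dependent commutator lemmas, proved by paradifferential calculus and a second-order Taylor expansion [DM, §7.1]. Solutions are then built from Sobolev theory, Schauder's theorem, a blow-up criterion and compactness, under the additional assumption $\nabla K_\varepsilon:L^2\to H^1$ [DM, §5.1].

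### What is new

The contribution is the proof, which rests on three observations.

1. **One remainder suffices.** The error made in localizing $\operatorname{div}(au)$ is exactly the failure of the Leibniz rule for $f\mapsto\nabla f_j$. Its symbol is bounded by the smaller of the two input frequencies (Lemma 1). The same lemma handles $u\cdot\nabla u$. The kernel enters only through the numbers $\mu_j$.
2. **The kernel can stay in the test function.** We test the localized mass equation against $-\Delta Ka_j$. In place of the kernel commutators there is then one quadratic form on one annulus (Lemma 2). A single energy inequality closes the estimates, with no diagonalization (Lemma 3).
3. **Existence and uniqueness follow from one estimate.** With artificial viscosity, the system is solved by contraction directly in the space (2). One difference estimate gives both the inviscid limit and uniqueness.

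As a by-product, we need no integrability, moment, monotonicity or smoothing assumption on the kernel, and both $d=1$ and $K=\mathrm{Id}$ are allowed. The singular limits and the general pressure laws also studied in [DM] are not considered here.

Several ingredients are borrowed. Cross terms in the energy go back to Shizuta and Kawashima [SK]; see also [BZ], and [D, CD] for their use on dyadic blocks. Our functional is a pared-down version of the one in [DM]. The density weight, and the recovery of $\int\|\nabla u_j\|\,dt$ from the damping, also come from [DM]. Subtracting both Leibniz terms is in the spirit of Kenig, Ponce and Vega [KPV]. The symmetrization in Lemma 2 is familiar from transport-commutator estimates; see [HRS], where it is shown that without frequency localization smoother kernels require smoother velocities. Taking time suprema inside the dyadic sum is due to Chemin and Lerner [CL]. Artificial viscosity is a classical device.

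## 2. Notation

All unknowns are real valued, and matrices carry the Euclidean norm. The cutoff $\varphi$ is fixed. The constants $c,C$ and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d$ and $A$, unless stated otherwise.

We use the standard facts [BCD, Chapter 2] that $B$ is a Banach space and that, for $f,g\in B$,
$$
\|f\|_{L^\infty}\lesssim\|\hat f\|_{L^1}\lesssim\|f\|_s,\qquad \|fg\|_s\lesssim\|f\|_s\|g\|_s. \tag{5}
$$
The first estimate comes from the Cauchy–Schwarz bound $\|\widehat{f_j}\|_{L^1}\lesssim2^{js}\|f_j\|$.

Let $P=-\Delta K$, with symbol $p(\xi)=|\xi|^2\ell(\xi)^2$. By (H), $|\nabla\log p|\le2(1+A)/|\xi|$. Integrating along paths in $\mathcal C_j$, and using evenness if $d=1$, we get for $\xi,\eta\in\mathcal C_j$
$$
p(\xi)\approx\mu_j^2,\qquad |p(\xi)-p(\eta)|\lesssim\mu_j^2\,2^{-j}|\xi-\eta|,\qquad \mu_{j+1}\approx\mu_j\le2^j. \tag{6}
$$

For $U=(a,u)$ put
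$$
e_j=(1+\mu_j)\|a_j\|+\|\nabla u_j\|,\qquad \omega_j=2^{js}+2^{j(s+1)},
$$
$$
X=\sum_j\omega_je_j,\qquad V=\sum_j\omega_j\|\nabla u_j\|\approx\|u\|_{s+1}+\|u\|_{s+2}.
$$
By (6), $X$ is equivalent to the quantity under the supremum in (3). Let $\mathcal X\subset\mathcal Y$ be the Banach spaces of pairs $U$, with components in $B$, defined by the norms
$$
\|U\|_{\mathcal X}=\|u\|_s+X,\qquad \|U\|_{\mathcal Y}=\|u\|_s+\sum_j2^{js}e_j .
$$
Property (2) says exactly that $U\in C_b(\mathbb R_+;\mathcal X)$.

Finally, if $y,h\ge0$, $y^2$ is $C^1$ and $\gamma\ge0$ is constant, then
$$
\tfrac12(y^2)'+\gamma y^2\le hy\quad\Longrightarrow\quad y(t)+\gamma\int_0^ty\le y(0)+\int_0^th. \tag{7}
$$
To see this, divide by $(y^2+\tau)^{1/2}$, integrate, and let $\tau\downarrow0$.

## 3. Two Fourier estimates

For $1\le n\le d$, define the Leibniz defect
$$
R^n_j(f,g)=\partial_n(fg)_j-f\,\partial_ng_j-g\,\partial_nf_j .
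$$
It is bilinear and symmetric in $(f,g)$.

**Lemma 1.** *For $f,g\in B$ and $\sigma\in\{s,s+1\}$,*
$$
\sum_j2^{j\sigma}\|R^n_j(f,g)\|\lesssim\|f\|_\sigma\|g\|_{s+1}, \tag{8}
$$
$$
\sum_j2^{j\sigma}\mu_j\|R^n_j(f,g)\|\lesssim\|\nabla Lf\|_\sigma\|g\|_{s+1}+\|f\|_\sigma\|g\|_{s+2}. \tag{9}
$$

*Proof.* Expand $R^n_j(f,g)=\sum_{k,m}R^n_j(f_k,g_m)$. Let $q(\xi)=i\xi_n\varphi(2^{-j}\xi)$. The bilinear symbol of $R_j^n$, at the frequencies $\eta\in\mathcal C_k$ of $f_k$ and $\zeta\in\mathcal C_m$ of $g_m$, is
$$
q(\eta+\zeta)-q(\eta)-q(\zeta).
$$
The function $q$ is Lipschitz uniformly in $j$, and $q(0)=0$. So the symbol is $O(\min(|\eta|,|\zeta|))$. Young's inequality on the Fourier side, with the lower-frequency factor in $L^1$, gives
$$
\|R^n_j(f_k,g_m)\|\lesssim2^{(s+1)\min(k,m)}\|f_k\|\,\|g_m\|.
$$

If $j\ge m+3$, then $|\zeta|\le2^{j-2}$, and the symbol vanishes unless $2^{j-2}\le|\eta|\le2^{j+2}$. Thus only indices with $j\le m+2$ or $|j-k|\le3$ contribute. By (6), all of them satisfy
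$$
j\le\max(k,m)+3\qquad\text{and}\qquad\mu_j\lesssim\mu_k+2^m .
$$
Since $0<\sigma\le s+1$, the first of these inequalities gives
$$
\sum_j2^{j\sigma}\|R^n_j(f_k,g_m)\|\lesssim2^{\sigma\max(k,m)+(s+1)\min(k,m)}\|f_k\|\,\|g_m\|\le2^{k\sigma}\|f_k\|\;2^{m(s+1)}\|g_m\|.
$$
By the second, inserting $\mu_j$ on the left costs a factor $C(\mu_k+2^m)$ on the right. Sum over $k$ and $m$. ∎

The remainders produced by localizing (1) are
$$
\begin{aligned}
F_j(a,u)&=u\cdot\nabla a_j+a\operatorname{div}u_j-\operatorname{div}(au)_j,\\
G_j(z,u)&=u\cdot\nabla(\nabla z_j)-\nabla(u\cdot\nabla z)_j .
\end{aligned}
$$
We have $F_j(a,u)=-\sum_nR^n_j(a,u^n)$, and the $n$-th row of $G_j(z,u)$ is $-\partial_nu_j\cdot\nabla z-\sum_rR^n_j(\partial_rz,u^r)$. For $\sigma\in\{s,s+1\}$, Lemma 1 and (5) therefore give
$$
\sum_j2^{j\sigma}(1+\mu_j)\|F_j(a,u)\|\lesssim\big(\|u\|_{s+1}+\|u\|_{s+2}\big)\sum_j2^{j\sigma}(1+\mu_j)\|a_j\|, \tag{10}
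$$
$$
\sum_j2^{j\sigma}\|F_j(a,u)\|\lesssim\|a\|_{s+1}\|u\|_\sigma, \tag{11}
$$
$$
\sum_j2^{j\sigma}\|G_j(z,u)\|\lesssim\|z\|_{\sigma+1}\|u\|_{s+1}+\|z\|_{s+1}\|u\|_{\sigma+1}. \tag{12}
$$
For (11) we used (8) and the symmetry of $R_j^n$.

**Lemma 2.** *If $u\in B$ and $b\in L^2$ has spectrum in $\mathcal C_j$, then*
$$
\Big|\int(u\cdot\nabla b)\,Pb\,dx\Big|\lesssim\|u\|_{s+1}\,\mu_j^2\|b\|^2 .
$$

*Proof.* The integral is real. Write it by Plancherel's formula and average the result with its complex conjugate, exchanging $\xi$ and $\eta$ in the latter. This gives
$$
\frac{i}{2(2\pi)^{2d}}\iint\hat u(\xi-\eta)\cdot\big(p(\xi)\eta-p(\eta)\xi\big)\,\hat b(\eta)\,\overline{\hat b(\xi)}\,d\xi\,d\eta .
$$
By (6), $|p(\xi)\eta-p(\eta)\xi|\lesssim\mu_j^2|\xi-\eta|$ on $\mathcal C_j\times\mathcal C_j$. Conclude by Young's inequality, since $\int|\zeta|\,|\hat u(\zeta)|\,d\zeta\lesssim\|u\|_{s+1}$. ∎

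## 4. The energy inequality on one block

For $0\le\nu\le1$ consider
$$
\partial_tU-\nu\Delta U=\mathcal N(U):=-\big(\operatorname{div}(\rho u),\ u\cdot\nabla u+u+\nabla Ka\big). \tag{13}
$$
For $\nu=0$ this is (1).

The map $\mathcal N:\mathcal X\to\mathcal Y$ is the sum of a bounded linear map and a bounded quadratic map. For the linear terms, use $\mu_j\le2^j$ and $\|\nabla Ka_j\|\lesssim\mu_j\|a_j\|$. For $u\cdot\nabla u$ and its gradient, use (5). For the remaining term, write $\operatorname{div}(au)_j=u\cdot\nabla a_j+a\operatorname{div}u_j-F_j(a,u)$, bound the undifferentiated factors in $L^\infty$, and use (10) with $\sigma=s$.

A *solution on $[0,T]$* will mean a distributional solution of (13) in $C([0,T];\mathcal X)$. Its blocks belong to $C^1([0,T];L^2)$. With $D=\partial_t+u\cdot\nabla-\nu\Delta$, they satisfy
$$
Da_j+\rho\operatorname{div}u_j=F_j(a,u),\qquad D\nabla u_j+\nabla u_j+\nabla^2Ka_j=G_j(u,u). \tag{14}
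$$
The dissipation rate of the $j$-th block will be
$$
\gamma_j=\min(1,\mu_j^2)+\nu4^j .
$$

**Lemma 3.** *There is $\delta=\delta(d,A)\in(0,\frac12]$ with the following property. Let $(a,u)$ be a solution on $[0,T]$ with $|a|\le\delta$. Let $(b,v)\in C^1([0,T];L^2)$ have spectrum in $\mathcal C_j$ and satisfy*
$$
Db+\rho\operatorname{div}v=F,\qquad D\nabla v+\nabla v+\nabla^2Kb=G. \tag{15}
$$
*Put $e=(1+\mu_j)\|b\|+\|\nabla v\|$ and $S=(1+\mu_j)\|F\|+\|G\|+\|u\|_{s+1}\,e$. Then*
$$
\sup_{[0,T]}e+\int_0^T\big(\gamma_je+\|\nabla v\|\big)dt\lesssim e(0)+\int_0^TS\,dt. \tag{16}
$$

*Proof.* Let $\theta=\operatorname{div}v$. Then $\|\theta\|\le\|\nabla v\|$ by Plancherel's formula, and $D\theta+\theta-Pb=\operatorname{tr}G$. Define
$$
E^2=\int\Big(|\nabla v|^2+a\theta^2+bPb+\tfrac12b^2-\rho b\theta\Big)=Q(b,v)+\int a(\theta^2-b\theta),
$$
where $Q$ is the constant-coefficient form obtained for $a=0$. By (6) and $|b\theta|\le\frac13b^2+\frac34\theta^2$, we have $Q(b,v)\approx e^2$. Hence $E\approx e$ if $\delta$ is small.

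Let $y,z$ be chosen among $b$, $\theta$ and the entries of $\nabla v$. For $\chi\in\{1,\rho,a\}$,
$$
\frac d{dt}\int\chi yz=\int\chi\,(yDz+zDy)+c_\chi\int yz\operatorname{div}u+\nu\int\chi\,\big(\Delta(yz)+y\Delta z+z\Delta y\big), \tag{17}
$$
with $c_1=1$, $c_\rho=0$ and $c_a=-1$. For $\chi=1$ this is an integration by parts. For $\chi=\rho$ it is the mass equation tested against $yz$, which belongs to $C^1([0,T];L^1)$ together with all its space derivatives. The case $\chi=a$ follows by subtraction.

Write $\equiv$ for equality up to $O(eS)$ and up to the terms with an explicit factor $\nu$, which we collect below. We have
$$
\begin{aligned}
\frac d{dt}\int|\nabla v|^2&\equiv-2\int|\nabla v|^2+2\int\theta\,Pb,\\
\frac d{dt}\int a\theta^2&\equiv-2\int a\theta^2+2\int a\theta\,Pb,\\
\frac d{dt}\int bPb=2\int\partial_tb\,Pb&\equiv-2\int\rho\theta\,Pb,\\
\frac d{dt}\int\big(\tfrac12b^2-\rho b\theta\big)&\equiv\int\rho^2\theta^2-\int\rho\,bPb .
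\end{aligned}
$$
The third line uses Lemma 2 and $|\int F\,Pb|\lesssim\mu_j^2\|F\|\,\|b\|\le eS$. The other lines follow from (17), using $\int\nabla v:\nabla^2Kb=-\int\theta\,Pb$ in the first.

Add the four lines. The terms containing $\theta\,Pb$ cancel. Since $\rho^2-2a=1+a^2$, what remains is
$$
-2\|\nabla v\|^2+\int(1+a^2)\theta^2-\int\rho\,bPb\le-(1-\delta^2)\|\nabla v\|^2-(c-C\delta)\mu_j^2\|b\|^2 .
$$
For small $\delta$, this is at most $-c\min(1,\mu_j^2)e^2$. The terms with a factor $\nu$ add up to
$$
-2\nu\sum_nQ(\partial_nb,\partial_nv)+O(\delta\nu4^je^2)\le-c\,\nu4^je^2,
$$
again for small $\delta$. Thus
$$
(E^2)'+c\gamma_jE^2\le CES,
$$
and (7) bounds $\sup e+\gamma_j\int e$ as claimed.

It remains to bound $\int\|\nabla v\|$. If $\mu_j\ge1$, then $\|\nabla v\|\le\gamma_je$ and we are done. If $\mu_j<1$, then $\|\nabla^2Kb\|\lesssim\mu_j^2\|b\|\le\gamma_je$. Testing the second equation of (15) against $\nabla v$ then gives
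$$
\tfrac12\big(\|\nabla v\|^2\big)'+\|\nabla v\|^2\le C(\gamma_je+S)\|\nabla v\|,
$$
and (7) completes the proof. ∎

## 5. Global bounds

Set $H=V+\sum_j\omega_j\gamma_je_j$.

**Proposition 4.** *There is $\alpha=\alpha(d,A)\in(0,1]$ such that, for all $\nu\in[0,1]$ and $T>0$, every solution on $[0,T]$ with $X(0)\le\alpha$ satisfies $|a|\le\delta$ and*
$$
\sum_j\omega_j\sup_{[0,T]}e_j+\int_0^TH\,dt\lesssim X(0), \tag{18}
$$
$$
\sup_{[0,T]}\|(u,w)\|_s+\int_0^T\|w\|_s\,dt+\Big(\int_0^T\|u\|_s^2\,dt\Big)^{1/2}\lesssim X(0)+\|u_0\|_s. \tag{19}
$$

*Proof of (18).* Suppose that $|a|\le\delta$ on $[0,t]$. Apply Lemma 3 to (14), multiply by $\omega_j$ and sum over $j$. By (10) and (12), with $\sigma=s$ and $\sigma=s+1$, there is $C_0\ge1$ such that
$$
\sum_j\omega_j\sup_{[0,t]}e_j+\int_0^tH\le C_0X(0)+C_0\int_0^tXV .
$$
Choose $\beta\in(0,1/(2C_0)]$ so small that $X\le\beta$ implies $|a|\le\delta$, and let $\alpha=\beta/(4C_0)$. As long as $X\le\beta$ on $[0,t]$, the last term is finite and at most $\frac12\int_0^tH$. The left side is then at most $2C_0X(0)\le\beta/2$. Since $X$ is continuous, this persists up to $t=T$.

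*Proof of (19).* Considering the cases $\mu_j<1$ and $1\le\mu_j\le2^j$ separately, we see that
$$
\sum_j2^{js}\mu_j^2\|a_j\|\le H. \tag{20}
$$
The function $w$ solves
$$
\partial_tw-\nu\Delta w+w=-u\cdot\nabla u-\nabla K\operatorname{div}(\rho u)=:W .
$$
On $\mathcal C_j$, the symbol of $\nabla K$ is $O(2^{-j}\mu_j^2)$. Since $\operatorname{div}(\rho u)_j=u\cdot\nabla a_j+\rho\operatorname{div}u_j-F_j(a,u)$ and $\mu_j\le2^j$, we get
$$
\|\nabla K\operatorname{div}(\rho u)_j\|\lesssim\|u\|_s\,\mu_j^2\|a_j\|+2^j\|\nabla u_j\|+\mu_j\|F_j(a,u)\|.
$$
Also $\|w-u\|_s\lesssim X\lesssim X(0)\le1$. Hence (5), (10) and (20) give
$$
\|W\|_s\lesssim(1+\|u\|_s)H\lesssim(1+\|w\|_s)H.
$$
The $L^2$ estimate for each $w_j$, together with (7), now yields
$$
\|w(t)\|_s+\int_0^t\|w\|_s\le\|w(0)\|_s+C\int_0^t(1+\|w\|_s)H .
$$
By Gronwall's lemma and (18), the left side is $O(X(0)+\|u_0\|_s)$. This bounds the first two terms of (19), and hence also $w$ in $L^2(0,T;B)$. Finally, by Cauchy–Schwarz and (20),
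$$
\|w-u\|_s^2\lesssim\Big(\sum_j2^{js}\mu_j\|a_j\|\Big)^2\le\|a\|_s\,H\le XH .
$$
The time integral of the right side is $O(X(0)^2)$, which bounds the third term. ∎

**Corollary 5.** *If $0<\nu\le1$, $U_0\in\mathcal X$ and $X(0)\le\alpha$, then* (13) *has a global solution $U^\nu$ with data $U_0$.*

*Proof.* The heat semigroup is a strongly continuous contraction semigroup on $\mathcal X$. Plancherel's formula on each block gives
$$
\|\exp(\nu t\Delta)U\|_{\mathcal X}\lesssim\big(1+(\nu t)^{-1/2}\big)\|U\|_{\mathcal Y},
$$
and the factor on the right is integrable at $t=0$. Moreover, $\mathcal N:\mathcal X\to\mathcal Y$ is Lipschitz on bounded sets. Duhamel's formula therefore defines a contraction on a ball of $C([0,\tau];\mathcal X)$, where $\tau>0$ depends only on $\nu$, $d$, $A$ and an upper bound for $\|U_0\|_{\mathcal X}$. Proposition 4 bounds $\|U(t)\|_{\mathcal X}$ independently of $t$, so the construction can be repeated with a fixed time step. ∎

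## 6. Uniqueness and the limit $\nu\to0$

**Proposition 6.** *Let $U$ and $\tilde U$ be solutions on $[0,T]$ with viscosities $0\le\nu\le\tilde\nu\le1$ and the same data, satisfying $X(0)\le\alpha$. Then*
$$
\sup_{[0,T]}\|\tilde U-U\|_{\mathcal Y}\le C(d,A,T,\|u_0\|_s)\,\sqrt{\tilde\nu}.
$$

*Proof.* Both solutions satisfy (18) and (19). Tildes denote quantities attached to $\tilde U$ and $\tilde\nu$. Put $(b,v)=\tilde U-U$ and $Y=\|(b,v)\|_{\mathcal Y}$. Subtracting the two copies of (14), we find that $(b_j,v_j)$ solves (15), with the coefficients of $U$ and the sources
$$
\begin{aligned}
F&=F_j(b,\tilde u)+F_j(a,v)-v\cdot\nabla\tilde a_j-b\operatorname{div}\tilde u_j+(\tilde\nu-\nu)\Delta\tilde a_j,\\
G&=G_j(v,\tilde u)+G_j(u,v)-v\cdot\nabla(\nabla\tilde u_j)+(\tilde\nu-\nu)\Delta\nabla\tilde u_j .
\end{aligned}
$$
We estimate their contributions to $\sum_j2^{js}\big((1+\mu_j)\|F\|+\|G\|\big)$.

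- The term $F_j(b,\tilde u)$ and the two terms $G_j$ contribute $O(Y)$, by (10) and (12) with $\sigma=s$.
- The term $F_j(a,v)$ contributes $O(Y)$, by $\mu_j\le2^j$ and (11) with $\sigma=s$ and $\sigma=s+1$.
- The three explicit products contribute $O(\|(b,v)\|_{L^\infty}\tilde X)=O(Y)$.
- The viscous terms contribute $O\big(\sum_j2^{js}\,\tilde\nu4^j\tilde e_j\big)$. This is $O\big(\sqrt{\tilde\nu}\,(\tilde X+\tilde H)\big)$, because $\tilde\nu4^j\le\sqrt{\tilde\nu}\,2^j(1+\tilde\nu4^j)$.

For the part $\|v\|_s$ of $Y$, we use
$$
\partial_tv=-v-\nabla Kb-v\cdot\nabla\tilde u-u\cdot\nabla v+\tilde\nu\Delta\tilde u-\nu\Delta u .
$$
By (5), (18) and (19), this gives $\|\partial_tv\|_s\lesssim(1+\|u_0\|_s)Y+\tilde\nu$.

Now sum (16) with the weights $2^{js}$ and add the bound for $\|v\|_s$. Since $\|u\|_{s+1}$, $\tilde X$ and $\int_0^T\tilde H$ are $O(1)$, we obtain
$$
Y(t)\lesssim(1+\|u_0\|_s)\int_0^tY+(1+T)\sqrt{\tilde\nu}.
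$$
Gronwall's lemma concludes the proof. ∎

**Proof of the Theorem.** Since $X(0)\approx I_0$, we can choose $\alpha_0$ so that $X(0)\le\alpha$.

*Uniqueness* is Proposition 6 with $\nu=\tilde\nu=0$.

*Existence.* By Proposition 6, the solutions $U^\nu$ of Corollary 5 converge as $\nu\to0$ to some $U$, in $C([0,T];\mathcal Y)$ for every $T$. By (5), the functions $a^\nu$, $u^\nu$, $\nabla u^\nu$ and $\nabla Ka^\nu$ converge uniformly on $[0,T]\times\mathbb R^d$. So $U$ solves (1) in the sense of distributions, with the given data.

Fatou's lemma applied to (18) gives $\sum_j\omega_j\sup_{t\ge0}e_j<\infty$ for $U$. Since $U\in C(\mathbb R_+;\mathcal Y)$, dominated convergence in $j$ shows that $U\in C(\mathbb R_+;\mathcal X)$. Then $\nabla U$ and $\partial_tU=\mathcal N(U)$ are continuous in time with values in $B$, so $U$ is a classical solution.

*Estimates.* Proposition 4 now applies to $U$ itself, with $\nu=0$ and any $T$. It gives $\rho\ge\frac12$, (2), (4), and the bound on the supremum in (3). By (6), the integrand in (3) is at most a constant times
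$$
V+\sum_{\mu_j<\mu_*}\omega_j\mu_j^2\|a_j\|+\sum_{\mu_j\ge\mu_*}\omega_j\mu_j\|a_j\|\le\max(\mu_*^2,\mu_*^{-2})\,H .
$$
So (18) also bounds the integral in (3). ∎
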